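\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Count-Preserving Sparsification of Matroids\\
without Negative Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one importance sample of $O(k^{3/2}/\epsilon)$ elements from a
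rank $k$ matroid preserves the total weight of its bases to within
$1\pm\epsilon$. A random basis of the sample is also $\epsilon$-close in total
variation distance to a random basis of the matroid. The sampling probabilities
and the new weights depend only on the marginals of the elements, and the result
holds for every homogeneous multiaffine log-concave polynomial. The exponent
$3/2$ was known for spanning trees, by a second moment calculation that requires
negative correlation. For general matroids, where negative correlation fails,
the best bound was $k^2$. Our dependence on $k$ and $\epsilon$ is optimal for
independent sampling. The proof replaces the second moment by a martingale of
marginals, which stays stable because each element has squared correlation
$O(1/k)$ with a typical other element.

We extend the result to sets of varying size, and obtain a sparsifier with
$O(n^{3/2}\epsilon^{-2})$ edges that preserves the number of forests of any
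$n$-vertex graph. We also extend Janson's concentration theorem for the spanning
trees of $G(n,M)$ to every matroid with uniform marginals. In particular, it
holds for minimally rigid spanning subgraphs in every dimension.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many counting problems ask for the total weight of the bases of a matroid.
Spanning trees, forests with a given number of edges, information sets of a
linear code and minimally rigid graphs are all of this form, and so is the volume
of a zonotope. In each case the answer is the value at the all-ones vector of a
polynomial
\[
g(z)=\sum_{S\subseteq[m],\ |S|=k} w(S)\prod_{e\in S}z_e
\]
that is log-concave on the positive orthant. The rank $k$ is often far smaller
than the number of elements $m$. It is then natural to ask how many randomly
chosen elements are needed to determine the count.

For spanning trees the answer is $k^{3/2}$. Janson~\cite{Jan94} proved this for
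the complete graph, and Durfee, Peebles, Peng and Rao~\cite{DPPR17} proved it for
all graphs by sampling edges according to their leverage scores. The exponent
comes from a cancellation. Fixing the number of samples removes a term $k^2/s$
from the variance of a sample of size $s$, leaving a term $k^3/s^2$. To see this
cancellation, the proof in~\cite{DPPR17} uses the inequality
\begin{equation}
\label{eq:negcor}
\Pr[F\subseteq S]\le\prod_{e\in F}\Pr[e\in S]
\end{equation}
for a random spanning tree $S$. It cannot afford to lose a constant factor per
element of $F$.

Inequality~\eqref{eq:negcor} is false for matroids in general~\cite{SW75}, and it
is a long-standing open question whether it holds for the forests of a graph.
The best bound we know of for general matroids is $k^2$ samples, due to Anari and
Derezi\'nski~\cite{AD20}. For forests with a linear number of edges, and for
rigid subgraphs, this is as large as the graph itself. Anari, Liu and
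Vuong~\cite{ALV22} point out that counts stop concentrating below $k^{3/2}$
samples. This leaves the threshold for matroids between $k^{3/2}$ and $k^2$.

In this paper we show that the threshold is $k^{3/2}$. Positive correlations do
no harm, because log-concavity makes them small on average for \emph{every}
element, and this property survives as the sample is revealed.

\subsection{Our Results}

Let $\mu(S)=w(S)/g(\one)$, and let $p_e=\Pr_{S\sim\mu}[e\in S]$ be the marginal of
$e$. We write $(s)_k=s(s-1)\cdots(s-k+1)$. All of our results concern
Algorithm~\ref{alg:sparsify}, whose output $x$ has at most $s$ nonzero entries.
The reweighted instance has total weight $g(x)$. Its distribution $\mu_x$ gives a
set $S$ probability $w(S)\prod_{e\in S}x_e/g(x)$.

\begin{algorithm}[ht]
\caption{$\textsc{Sparsify}(q,s,\lambda)$}
\label{alg:sparsify}
\KwIn{Distribution $q$ on $[m]$, sample count $s$, scale $\lambda>0$}
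Draw $e_1,\dots,e_s$ independently from $q$\;
Let $N_e$ be the number of times $e$ was drawn\;
Output $x$, where $x_e=\lambda N_e/q_e$\;
\end{algorithm}

\begin{theorem}
\label{thm:intro}
Let $g$ be a multiaffine log-concave polynomial that is homogeneous of degree
$k$, and let $0<\epsilon<1$. Run \textsc{Sparsify} with $q=p/k$,
$s\ge Ck^{3/2}/\epsilon$ and $\lambda=(s)_k^{-1/k}$, where $C$ is an absolute
constant. With probability at least $0.99$,
\[
(1-\epsilon)\,g(\one)\le g(x)\le(1+\epsilon)\,g(\one).
\]
Moreover, over the randomness of both steps, a set drawn from $\mu_x$ is within
total variation distance $\epsilon$ of $\mu$.
\end{theorem}

Note that the scale $\lambda$ depends only on $s$ and $k$, so the procedure does
not use the count that it preserves. The marginals also need not be exact. For
constant $\epsilon$, a root mean square relative error of $k^{-1/4}$ is tolerated
(Theorem~\ref{thm:main}), and suitable estimates can be found in time nearly
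linear in $m$ (Corollary~\ref{cor:algorithm}).

Our second result allows the sets to vary in size. We state it here for forests.
The general version, Theorem~\ref{thm:varying}, covers the independent sets of
any matroid, connected spanning subgraphs, and the random cluster model with
cluster weight at most $1$.

\begin{theorem}
\label{thm:forests}
Let $G$ be a weighted graph on $n$ vertices, and let $0<\epsilon<1$. Sampling
$O(n^{3/2}\epsilon^{-2})$ edges in proportion to their marginals in the random
forest of $G$ gives a reweighted subgraph $H$ with the following properties. With
probability at least $0.99$, the total weight of the forests of $H$ is within
$1\pm\epsilon$ of that of $G$. A random forest of the random graph $H$ is within
total variation distance $\epsilon$ of a random forest of $G$.
\end{theorem}

When all marginals are equal, no reweighting is needed, and we obtain a statement
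about random restrictions.

\begin{corollary}
\label{cor:restriction}
Consider a rank $k$ matroid on $[m]$ in which every element lies in the same
number of bases. Let $k\le M\le m$, and let $Z$ be the number of bases contained
in a uniformly random $M$-element subset. Then
\[
\E\abs{\frac{Z}{\E Z}-1}=O\!\left(\frac{k^{3/2}}{M}\right).
\]
\end{corollary}

This applies to every matroid on the edges of $K_n$ that is invariant under
permuting the vertices. For example, the number of minimally $d$-rigid spanning
subgraphs of $G(n,M)$ is asymptotic in probability to its mean once
$M\gg(dn)^{3/2}$. The same holds for the number of spanning subgraphs that split
into $d$ spanning trees.

Finally, no choice of sampling probabilities or scale improves on
Theorem~\ref{thm:intro}.

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that the following holds for all large $k$ and all
$0<\epsilon\le1/2$. Let $g=z_1z_2\cdots z_k$. If for some $q$, $s$ and $\lambda$
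the output of \textsc{Sparsify} satisfies $|g(x)-g(\one)|\le\epsilon g(\one)$ with
probability at least $1/2$, then $s\ge ck^{3/2}/\epsilon$.
\end{theorem}

This lower bound concerns independent sampling only. We do not rule out smaller
sparsifiers built from dependent samples.

\subsection{Prior Work}

\subsubsection{Concentration of Spanning Tree Counts}

Janson~\cite{Jan94} showed that the number of spanning trees of $G(n,M)$ is
concentrated when $M\gg n^{3/2}$, and is asymptotically log-normal when
$M\asymp n^{3/2}$. The sparsifier of~\cite{DPPR17} is the closest earlier result
to ours. It has $O(n^{3/2}\epsilon^{-2})$ edges and uses leverage scores with
relative error $n^{-1/4}$. We take two things from that paper. One is the scheme
of drawing a fixed number of samples and correcting the scale. The other is the
argument that concentration of the count implies closeness of the distributions
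(Lemma~\ref{lem:tv}). Our concentration proof is different, as it has to do
without~\eqref{eq:negcor}.

\subsubsection{Domain Sparsification}

Intermediate samples of size about $k^2$ were used to sample determinantal point
processes in~\cite{Der19}, and were extended to log-concave polynomials
in~\cite{AD20} and to wider classes in~\cite{ADVY22}. With exact marginals, the
negative dependence inequality of~\cite{AD20} gives
$g(x)\le g(\one)\,s^k/(s)_k$. Since $\E g(x)=g(\one)$, this yields a relative
error of $O(k^2/s)$. Their analysis asks for marginals with relative error
$O(1/k)$.

If one only wants to sample, and may use many rounds, smaller domains are
possible. For strongly Rayleigh distributions, \cite{ALV22} gives a Markov chain
whose steps use $\widetilde O(k)$ elements. Those domains do not preserve counts.
The analysis in~\cite{ALV22} follows the marginals along a martingale, in the
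spirit of localization schemes~\cite{CE22}. We use this idea too, with a
different martingale and without negative correlation.

\subsubsection{Correlation in Matroids}

Log-concavity of basis polynomials, and its stability under differentiation, is
due to Anari, Oveis Gharan and Vinzant~\cite{AOV18} and to Br\"and\'en and
Huh~\cite{BH20}. Huh, Schr\"oter and Wang~\cite{HSW22} proved that two elements
appear together at most twice as often as independence predicts. They also gave
examples in which this ratio tends to $8/7$. Part (b) of our
Lemma~\ref{lem:kernel} is a form of their bound. The semidefiniteness behind it
is the local spectral expansion used in~\cite{ALOV19}.

\subsection{Organization}

Section~\ref{sec:background} fixes notation and recalls the facts about
log-concavity that we need. Section~\ref{sec:sketch} outlines the argument.
Section~\ref{sec:main} proves the concentration bound, and
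Section~\ref{sec:consequences} derives Theorem~\ref{thm:intro} and
Corollary~\ref{cor:restriction} from it. Section~\ref{sec:varying} treats sets of
varying size. Section~\ref{sec:lower} proves the lower bound. Three elementary
estimates are proved in Appendix~\ref{sec:deferred}.

\section{Background}
\label{sec:background}

\subsection{Generating Polynomials and Marginals}

All polynomials have nonnegative coefficients. A polynomial is
\emph{multiaffine} if no variable appears squared. We write
$z^S=\prod_{e\in S}z_e$ and $\partial_v=\sum_e v_e\partial_e$, and we let $\one_e$
be the indicator vector of $e$. The letter $C$ denotes an absolute constant that
may change from line to line.

A nonzero multiaffine $g=\sum_S w(S)z^S$ defines the distribution
$\mu=w/g(\one)$, whose marginals are $p_e=\partial_eg(\one)/g(\one)$. If $g$ is
homogeneous of degree $k$, then $\sum_ep_e=k$, and we call $r=p/k$ the
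\emph{normalized marginals}.

We always assume that $q_e>0$ whenever $p_e>0$. Variables with $q_e=0$ then do
not appear in $g$, and we discard them. The multinomial counts in
Algorithm~\ref{alg:sparsify} satisfy
$\E\prod_{e\in S}N_e=(s)_{|S|}\prod_{e\in S}q_e$, so
\begin{equation}
\label{eq:mean}
\E\,x^S=\lambda^{|S|}(s)_{|S|}.
\end{equation}
If $g(x)=0$, we let $\mu_x$ return a failure symbol.

\subsection{Log-Concavity}

A polynomial $g$ is \emph{log-concave} if it is zero or $\log g$ is concave on
the open positive orthant. It is \emph{completely log-concave} if
$\partial_{v_1}\cdots\partial_{v_t}g$ is log-concave for all $t\ge0$ and all
nonnegative vectors $v_1,\dots,v_t$. Both properties survive rescaling variables
by nonnegative factors, and taking limits.

\begin{fact}[\cite{BH20,ALOVV21}; see also \cite{AD20}]
\label{fact:clc}
A homogeneous multiaffine log-concave polynomial is completely log-concave.
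\end{fact}

\begin{fact}[\cite{AOV18,ALOV18,BH20}]
\label{fact:matroid}
For a matroid on $[m]$ with rank function $\mathrm{rk}$, and for $0<\rho\le1$, the
following polynomials are completely log-concave:
\[
\sum_{S\text{ basis}}z^S,\qquad
\sum_{S\text{ independent}}y^{m-|S|}z^S,\qquad
\sum_{S\subseteq[m]}\rho^{-\mathrm{rk}(S)}y^{m-|S|}z^S .
\]
\end{fact}

The volume of the zonotope $\sum_ez_e[0,u_e]\subseteq\mathbb{R}^k$ is another
example. It equals $\sum_{|S|=k}|\det(u_e:e\in S)|\,z^S$, and it is log-concave by
the Brunn--Minkowski inequality.

\section{Sketch of the Results}
\label{sec:sketch}

\subsection{Concentration Bound}

Split the sample into $k$ blocks of size $b\approx s/k$. By convexity, it
suffices to count only the bases that take one element from each block. This
count is obtained by differentiating $g$ once for each block, in a direction that
depends on the block. Every partial derivative is again log-concave.

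Let $R_t$ be the ratio between the normalized marginals after $t$ derivatives and
the sampling distribution $q$. The next block multiplies the normalized count by
the average of $R_t$ over its $b$ elements. With exact marginals $R_0\equiv1$, so
the first block contributes no error. Errors arise only as the marginals drift.

The drift is governed by pairwise correlations. We show that in degree $d$, every
element has mean squared correlation at most $1/(d-1)$ with the others. One block
therefore adds about $1/(bd)$ to the variance of $R_t$, and this variance is about
$1/b$ at a typical time. Each block then contributes variance $1/b^2$ to the
count, for a total of $k/b^2\approx k^3/s^2$.

The difficulty is that $R_t$ may become exponentially large on a few elements,
and these may be strongly correlated with each other. We handle them with a
potential $\Phi_t$ that is quadratic in $R_t$ up to $b$ and linear beyond. Their
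mutual interaction adds $\Phi_t^2/b$ per step. Over $k$ steps this is harmless as
long as $\Phi_t\lesssim b/k$. As $\Phi_t\approx1/b$, this condition is again
$b\gtrsim\sqrt k$.

\subsection{Sets of Varying Size}

For forests we apply the concentration bound to each size separately. The
marginals depend on the size, while the sample is drawn from a single
distribution. Log-concavity bounds the typical discrepancy by $O(k^{-1/4})$,
where $k$ is now the expected size. This is exactly the error that the
concentration bound tolerates.

\section{Count-Preserving Sparsification}
\label{sec:main}

This section proves the following bound, on which all of our upper bounds rest.

\begin{theorem}
\label{thm:main}
Let $g$ be a nonzero multiaffine log-concave polynomial, homogeneous of degree
$k\ge1$, with normalized marginals $r$. Let $q$ be a distribution on $[m]$, and
put $\eta^2=\sum_e(r_e-q_e)^2/q_e$. For $s\ge k$, the output $x$ of
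$\textsc{Sparsify}(q,s,(s)_k^{-1/k})$ satisfies $\E g(x)=g(\one)$ and
\[
\E\abs{\frac{g(x)}{g(\one)}-1}\le
C\left(\frac{k^{3/2}}{s}+\frac{\eta k}{\sqrt s}\right).
\]
\end{theorem}

The claim about the mean is~\eqref{eq:mean}. We prove the inequality in four
steps:
\begin{enumerate}
\item Section~\ref{sec:kernel} bounds the correlations of a single element.
\item Section~\ref{sec:blocks} reduces to a process that reveals one block at a
time.
\item Section~\ref{sec:drift} bounds the effect of one block on the marginals.
\item Section~\ref{sec:sum} sums these effects up to a stopping time.
\end{enumerate}

\subsection{Correlations of a Single Element}
\label{sec:kernel}

\begin{definition}
Let $h$ be a nonzero multiaffine polynomial, homogeneous of degree $d\ge2$, with
normalized marginals $r$. Its \emph{correlation kernel} is the symmetric function
$\psi$ given by
\[
\frac{\partial_e\partial_fh(\one)}{d(d-1)\,h(\one)}=r_er_f\bigl(1+\psi(e,f)\bigr)
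\]
when $r_er_f>0$, and by $\psi(e,f)=0$ otherwise. The displayed identity then holds
for all $e$ and $f$.
\end{definition}

\begin{lemma}
\label{lem:kernel}
If $h$ is log-concave, then for all $e$ and $f$,
\[
\text{(a) }\ \sum_{f'}r_{f'}\psi(e,f')=0,\qquad
\text{(b) }\ |\psi(e,f)|\le1,\qquad
\text{(c) }\ \sum_{f'}r_{f'}\psi(e,f')^2\le\frac1{d-1}.
\]
\end{lemma}

\begin{proof}
We may restrict to the support of $r$. Part (a) is Euler's identity for
$\partial_eh$.

For a real vector $z$, write $\Psi(z)=\sum_{e,f}r_er_fz_ez_f\psi(e,f)$. Concavity
of $\log h$ at $\one$ says that
$h(\one)\,\partial_z^2h(\one)\le(\partial_zh(\one))^2$. When $\sum_er_ez_e=0$,
this reads $\Psi(z)\le0$. By (a), adding a constant to $z$ does not change
$\Psi(z)$. So $-\psi$ is positive semidefinite. Its diagonal entries equal $1$,
because $h$ is multiaffine. Hence $-\psi(e,f)=\langle v_e,v_f\rangle$ for some
unit vectors $v_e$, which gives (b).

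For (c), fix $e$, and let $z_f=\langle v_e,v_f\rangle$ and $a=\sum_fr_fz_f^2$. By
(a) we have $\sum_fr_fz_f=0$. So if $S$ is drawn from the distribution of $h$,
\[
0\le\E\Bigl(\sum_{f\in S}z_f\Bigr)^2=da+d(d-1)\Psi(z)
=da-d(d-1)\Bigl\|\sum_fr_fz_fv_f\Bigr\|^2 .
\]
The inner product of $\sum_fr_fz_fv_f$ with the unit vector $v_e$ is $a$. Thus
$(d-1)a^2\le a$.
\end{proof}

\subsection{Revealing the Sample in Blocks}
\label{sec:blocks}

Let $b=\lfloor s/k\rfloor$. Under the law $\PP$, let $X_1,\dots,X_k$ be
independent lists, each consisting of $b$ independent draws from $q$. Let $\F_t$
be generated by the first $t$ lists. Define
\[
y_t=\frac1b\sum_{f\in X_t}\frac{\one_f}{q_f},\qquad
g_t=\partial_{y_t}\cdots\partial_{y_1}g,\qquad
\Lambda_t=\frac{g_t(\one)}{(k)_t\,g(\one)} ,
\]
where sums over a list count multiplicities. The polynomial $g_t$ is multiaffine
and homogeneous of degree $k-t$, and it is log-concave by Fact~\ref{fact:clc}.
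Since $\E y_t=\one$, Euler's identity shows that $\Lambda_t$ is a nonnegative
martingale with $\Lambda_0=1$.

\begin{lemma}
\label{lem:blocks}
$\E\abs{g(x)/g(\one)-1}\le\E_\PP|\Lambda_k-1|$.
\end{lemma}

\begin{proof}
Let $u_i=\one_{e_i}/q_{e_i}$, where $e_1,\dots,e_s$ are the draws of
Algorithm~\ref{alg:sparsify}. For every vector $u$ we have
$k!\,g(u)=\partial_u^kg$. Expand this at $u=\sum_iu_i$. Terms with a repeated
index vanish because $g$ is multiaffine. So $g(x)/g(\one)$ is the average of
\[
\frac{\partial_{u_{i_1}}\cdots\partial_{u_{i_k}}g}{k!\,g(\one)}
\]
over all $(s)_k$ sequences of distinct indices.

Now assign $kb$ distinct indices uniformly at random to the positions of the $k$
lists. The resulting lists have law $\PP$, and $\Lambda_k$ is the average of the
same expression over all ways to take one index from each list. Each such choice
is a uniformly random sequence of distinct indices. Therefore
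$\E[\Lambda_k\mid e_1,\dots,e_s]=g(x)/g(\one)$, and Jensen's inequality gives the
claim.
\end{proof}

We will work under the size-biased law $d\QQ=\Lambda_k\,d\PP$. Under $\QQ$, almost
surely no $g_t$ is zero. For $t<k$, let $r_t$ be the normalized marginals of
$g_t$. For $t\le k-2$, let $\psi_t$ be its correlation kernel. Put
\[
R_t(e)=\frac{r_t(e)}{q_e},\qquad
Y_{t+1}=\frac1b\sum_{f\in X_{t+1}}R_t(f),\qquad
D_{t+1}(e)=\frac1b\sum_{f\in X_{t+1}}R_t(f)\,\psi_t(e,f).
\]
With $d=k-t$, the definitions give
\[
g_{t+1}(\one)=d\,g_t(\one)\,Y_{t+1},\qquad
\partial_eg_{t+1}(\one)=d(d-1)\,g_t(\one)\,r_t(e)\bigl(Y_{t+1}+D_{t+1}(e)\bigr).
\]
Consequently
\begin{equation}
\label{eq:update}
\Lambda_{t+1}=\Lambda_tY_{t+1},\qquad
R_{t+1}(e)=R_t(e)\left(1+\frac{D_{t+1}(e)}{Y_{t+1}}\right).
\end{equation}
Given $\F_t$, the law of $X_{t+1}$ under $\QQ$ has density $Y_{t+1}$ with respect
to its law under $\PP$. Lemma~\ref{lem:kernel} gives $|D_{t+1}(e)|\le Y_{t+1}$ and
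$\E_\PP[D_{t+1}(e)\mid\F_t]=0$. So each $R_t(e)$ is a martingale under $\QQ$.

\subsection{Stability of the Marginals}
\label{sec:drift}

We measure the drift of the marginals using two truncated squares,
\[
\varphi(u)=\frac{b(u-1)^2}{u+b},\qquad \omega(u)=\frac{bu^2}{u+b}\qquad(u\ge0).
\]
They satisfy $\varphi(u)\le(u-1)^2$ and
\begin{equation}
\label{eq:omega}
\omega(u)\le\varphi(u)+2u .
\end{equation}
Our potential is
\[
\Phi_t=\sum_eq_e\,\varphi(R_t(e)),\qquad\text{so that}\qquad\Phi_0\le\eta^2 .
\]
The next lemma says that averages of $b$ samples behave as these truncations
suggest. It is proved in Appendix~\ref{sec:deferred}.

\begin{lemma}
\label{lem:average}
Let $b\ge2$. Let $(R,\xi)$ be a random pair with $R\ge0$, $|\xi|\le1$, $\E R=1$
and $\E[R\xi]=0$, and let $\Phi=\E\varphi(R)$. Take $b$ independent copies, and
let $Y$ and $D$ be the averages of $R$ and of $R\xi$. Then, with $0/0=0$,
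\begin{align}
\E\min\{(Y-1)^2,|Y-1|\}&\le\frac{24\Phi}{b},\label{eq:avgY}\\
\E\frac{D^2}{Y}&\le\frac{20}{b}\,\E[\omega(R)\xi^2]
+\exp\left(-\frac{b}{16(\Phi+2)}\right).\label{eq:avgD}
\end{align}
\end{lemma}

\begin{lemma}
\label{lem:drift}
There is an absolute constant $C_0\ge1$ with the following property. If
$b\ge\max\{2,\sqrt k\}$, $t\le k-2$ and $\Phi_t\le b$, then
\[
\E_\QQ[\Phi_{t+1}\mid\F_t]\le\Phi_t+\frac{C_0}{b}
\left(\Phi_t^2+\frac1{k-t}\right).
\]
\end{lemma}

\begin{proof}
Condition on $\F_t$, drop the time indices, and let $d=k-t$. Up to an affine
function, $\varphi(u)$ equals $b(b+1)^2/(u+b)$. So for $u'=u(1+\Delta)\ge0$,
\[
\varphi(u')-\varphi(u)-\varphi'(u)(u'-u)
=\frac{b(b+1)^2(u'-u)^2}{(u+b)^2(u'+b)}
\le\frac{(b+1)^2u^2\Delta^2}{(u+b)^2}\le4\,\omega(u)\Delta^2 .
\]
Apply this to~\eqref{eq:update} with $\Delta=D(e)/Y$. The linear term has mean
zero under $\QQ$, and $\E_\QQ\Delta^2=\E_\PP[D(e)^2/Y]$. We bound the latter
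by~\eqref{eq:avgD}, applied to the pair $(R(f),\psi(e,f))$ with $f\sim q$. Since
$\sum_eq_e\omega(R(e))\le\Phi+2$ by~\eqref{eq:omega}, the expected increase of the
potential is at most
\begin{equation}
\label{eq:twoterms}
\frac{80}{b}\sum_{e,f}q_eq_f\,\omega(R(e))\,\omega(R(f))\,\psi(e,f)^2
+4(\Phi+2)\exp\left(-\frac{b}{16(\Phi+2)}\right).
\end{equation}

In the double sum, use~\eqref{eq:omega} in the form
$q_e\omega(R(e))\le q_e\varphi(R(e))+2r(e)$ and expand. The term with two factors
of $\varphi$ is at most $\Phi^2$, by Lemma~\ref{lem:kernel}(b). Each of the other
three terms contains a sum against $r$, to which Lemma~\ref{lem:kernel}(c)
applies. So the double sum is at most
\[
\Phi^2+\frac{4(\Phi+1)}{d-1}\le C\left(\Phi^2+\frac1d\right).
\]

For the second term of~\eqref{eq:twoterms}, the inequality $e^{-u}\le6/u^3$ gives
the bound $C(\Phi^4+1)/b^3$. As $\Phi\le b$ and $d\le k\le b^2$, this is at most
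$(C/b)(\Phi^2+1/d)$.
\end{proof}

\subsection{Accumulating the Errors}
\label{sec:sum}

Let
\[
\beta=\frac{\sqrt k}{b}+\eta\sqrt{\frac kb},\qquad
a_t=\frac{C_0\sqrt{k(k-t)}}{b}.
\]
Let $\tau$ be the first $t\le k-1$ with $a_t\Phi_t>1$, and set $\tau=k$ if there
is none. We let the threshold $1/a_t$ grow with $t$, since a fixed threshold would
cost a factor of $\log k$.

\begin{lemma}
\label{lem:stop}
If $b\ge\max\{2,\sqrt k\}$, then
\[
\QQ[\tau<k]\le C\beta^2
\qquad\text{and}\qquad
\frac1b\sum_{t=0}^{k-1}\E_\QQ[\Phi_t;\,t<\tau]\le C\beta^2 .
\]
\end{lemma}

\begin{proof}
For $t<\tau$ we have $\Phi_t\le1/a_t\le b$. So on this event, for $t\le k-2$,
Lemma~\ref{lem:drift} gives
\[
\E_\QQ[\Phi_{t+1}\mid\F_t]\le(1+\gamma_t)\Phi_t+\delta_t,
\qquad\gamma_t=\frac1{\sqrt{k(k-t)}},\quad\delta_t=\frac{C_0}{b(k-t)} .
\]
Note that $\sum_t\gamma_t\le2$. For any positive non-increasing sequence $(c_t)$,
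the variables $W_t=c_{t\wedge\tau}\Phi_{t\wedge\tau}$ satisfy
$\E_\QQ W_{t+1}\le(1+\gamma_t)\E_\QQ W_t+c_t\delta_t$. Hence for $t\le k-1$,
\begin{equation}
\label{eq:gronwall}
\E_\QQ W_t\le e^2\Bigl(c_0\eta^2+\sum_{u<t}c_u\delta_u\Bigr).
\end{equation}

First take $c_t=a_t$. On the event $\tau<k$ we have $W_{k-1}>1$, so
\[
\QQ[\tau<k]\le C\Bigl(\frac{k\eta^2}{b}
+\frac{1}{b^2}\sum_{d=1}^k\sqrt{\frac kd}\Bigr)\le C\beta^2 .
\]
Then take $c_t=1$ and sum~\eqref{eq:gronwall} over $t$. Each $\delta_u$ is counted
fewer than $k-u$ times, so the total is at most $C(k\eta^2+k/b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $b\ge s/(2k)$, Lemma~\ref{lem:blocks} reduces the claim to
$\E_\PP|\Lambda_k-1|\le C\beta$. The left side is at most $2$, so we may assume
$\beta<1$. Then $b>\sqrt k$, and in particular $b\ge2$. We have
\[
\tfrac12\,\E_\PP|\Lambda_k-1|=\E_\PP(\Lambda_k-1)_+
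=\E_\QQ\bigl(1-1/\Lambda_k\bigr)_+
\le\E_\QQ\min\{1,(\log\Lambda_k)_+\}.
\]
For $0\le t<k$, define
\[
Z_{t+1}=1_{\{t<\tau\}}\min\{Y_{t+1}-1,\,1\},\qquad
v_t=\E_\PP\bigl[\min\{(Y_{t+1}-1)^2,|Y_{t+1}-1|\}\bigm|\F_t\bigr].
\]
Let $V=\sum_t\E_\QQ[v_t;\,t<\tau]$. By~\eqref{eq:avgY} and Lemma~\ref{lem:stop},
$V\le C\beta^2$.

Condition on $\F_t$ with $t<\tau$, and write $Y=Y_{t+1}$ and $Z=Z_{t+1}$. We have
$(Y-1)Z=\min\{(Y-1)^2,|Y-1|\}$ and $\E_\PP Z\le\E_\PP[Y-1]=0$. Treating the cases
$Y\le2$ and $Y>2$ separately for the last two bounds, we get
\[
\E_\QQ Z=\E_\PP[YZ]\le v_t,\qquad
\E_\QQ Z^2=\E_\PP[YZ^2]\le2v_t,\qquad
\QQ[Y>2]=\E_\PP[Y;\,Y>2]\le2v_t .
\]
Subtracting conditional means from the $Z_t$ leaves a $\QQ$-martingale with
variance at most $2V$. Therefore $\E_\QQ(\sum_tZ_t)_+\le V+\sqrt{2V}$.

Outside an event of $\QQ$-probability at most $\QQ[\tau<k]+2V$, we have $\tau=k$
and every $Y_t\le2$. In that case $\log\Lambda_k=\sum_t\log Y_t\le\sum_tZ_t$.
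Altogether,
\[
\tfrac12\,\E_\PP|\Lambda_k-1|\le\QQ[\tau<k]+3V+\sqrt{2V}\le C\beta .\qedhere
\]
\end{proof}

\section{Sampling and Random Restrictions}
\label{sec:consequences}

The passage from counts to distributions follows~\cite{DPPR17}. We state it for
polynomials that need not be homogeneous.

\begin{lemma}
\label{lem:tv}
Let $g$ be nonzero and multiaffine, let $x$ be the output of
$\textsc{Sparsify}(q,s,\lambda)$, and let $c_j=\lambda^j(s)_j$. Let $\nu$ be the
law of a set drawn from $\mu_x$, averaged over $x$. Then
\[
2\,d_{TV}(\nu,\mu)\le\E\abs{\frac{g(x)}{g(\one)}-1}
+\E_{S\sim\mu}\abs{c_{|S|}-1}.
\]
\end{lemma}

\begin{proof}
Let $L=g(x)/g(\one)$. Then $\nu(S)=\E[\mu(S)x^S/L;\,L>0]$, while~\eqref{eq:mean}
gives $\mu(S)c_{|S|}=\E[\mu(S)x^S;\,L>0]$. Since $\sum_S\mu(S)x^S=L$,
\[
\sum_S\abs{\nu(S)-\mu(S)c_{|S|}}\le\E\bigl[\,|1-L|;\,L>0\bigr].
\]
The failure symbol has probability $\E[\,|1-L|;\,L=0]$. The triangle inequality
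finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Apply Theorem~\ref{thm:main} with $\eta=0$. Markov's inequality gives the bound on
$g(x)$. Since $c_k=1$, Lemma~\ref{lem:tv} gives the bound on the distance.
\end{proof}

Anari and Derezi\'nski~\cite{AD20} give a randomized algorithm which, with oracle
access to the weights $w(S)$, finds a distribution $q$ with
$q_e\ge p_e/(k+O(1))$ for all $e$. It takes time $m\cdot\mathrm{poly}(k,\log m)$
and succeeds with high probability. For such a $q$ we have
$\eta^2=\sum_er_e^2/q_e-1=O(1/k)$, so Theorem~\ref{thm:main} and
Lemma~\ref{lem:tv} give the following.

\begin{corollary}
\label{cor:algorithm}
After $m\cdot\mathrm{poly}(k,\log m)$ preprocessing time in the oracle model
of~\cite{AD20}, with high probability, \textsc{Sparsify} achieves both guarantees
of Theorem~\ref{thm:intro} using $s=O(k^{3/2}/\epsilon+k/\epsilon^2)$ samples.
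\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:restriction}]
Let $g$ be the basis polynomial. Run \textsc{Sparsify} with $q$ uniform, $s=M$ and
$\lambda=(s)_k^{-1/k}$. Extend the set of drawn elements to a set $A$ of size $M$
by adding uniformly random new elements. The joint law of $(x,A)$ is invariant
under all permutations of $[m]$. So $A$ is uniform, and for $|S|=k$ we have
$\E[x^S\mid A]=\theta\cdot1_{\{S\subseteq A\}}$, where $\theta$ depends on neither
$S$ nor $A$. Thus $\E[g(x)\mid A]=\theta Z$. Taking expectations gives
$\theta=g(\one)/\E Z$. The claim follows from Jensen's inequality and
Theorem~\ref{thm:main} with $\eta=0$.
\end{proof}

\section{Sparsification for Sets of Varying Size}
\label{sec:varying}

In this section $g$ is a non-constant multiaffine polynomial whose homogenization
$y^mg(z/y)$ is completely log-concave. By Fact~\ref{fact:matroid}, this includes
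weighted independent sets and random cluster models. It also includes weighted
spanning sets, which arise on multiplying by $\rho^{\mathrm{rk}([m])}$ and letting
$\rho\to0$.

Let $S\sim\mu$ and $J=|S|$. Put $\kappa=\E J=\sum_ep_e$ and $K=\max\{1,\kappa\}$.

\begin{theorem}
\label{thm:varying}
For $s\ge K^{3/2}$, run \textsc{Sparsify} with $q=p/\kappa$ and
$\lambda=e^{\kappa/(2s)}/s$. Then both $\E\abs{g(x)/g(\one)-1}$ and
$d_{TV}(\nu,\mu)$ are at most $CK^{3/4}/\sqrt s$, where $\nu$ is as in
Lemma~\ref{lem:tv}.
\end{theorem}

Setting $y=1$ shows that $g$ is log-concave. The Hessian of $\log g$ at $\one$ is
the covariance matrix of the indicators of the elements, minus $\mathrm{diag}(p)$.
Also, $\log g$ lies below its tangent plane at $\one$. These two facts give
\begin{equation}
\label{eq:cov}
\Var\Bigl(\sum_{e\in S}z_e\Bigr)\le\sum_ep_ez_e^2\quad(z\in\mathbb{R}^m),
\qquad\qquad
\E\,u^J\le e^{\kappa(u-1)}\quad(u>0).
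\end{equation}
In particular, $\Var J\le\kappa$ and $\E J^2\le2K^2$.

Let $g^{(j)}$ be the part of $g$ of degree $j$. Up to a constant factor, it is
obtained from the homogenization by differentiating $m-j$ times in $y$ and setting
$y=0$. So it is log-concave. Let $\pi_j=\Pr[J=j]$. For $j\ge1$ with $\pi_j>0$, let
\[
p_{e|j}=\Pr[e\in S\mid J=j],\qquad
\eta_j^2=\sum_e\frac{(p_{e|j}/j-q_e)^2}{q_e},
\]
and set $\eta_0=0$.

\begin{lemma}
\label{lem:slices}
$\E[J\eta_J]\le3K^{3/4}$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ with $\pi_j>0$. Let $z_e=(p_{e|j}-p_e)/p_e$ and $a=\sum_ep_ez_e^2$.
The covariance of $\sum_{e\in S}z_e$ with $1_{\{J=j\}}$ is $\pi_ja$. By
Cauchy--Schwarz and~\eqref{eq:cov}, $(\pi_ja)^2\le a\pi_j$, so $a\le1/\pi_j$.
Moreover,
\[
\frac{j^2\eta_j^2}{\kappa}=\sum_e\frac{(p_{e|j}-jp_e/\kappa)^2}{p_e}
=a-\frac{(j-\kappa)^2}{\kappa}\le\frac1{\pi_j}.
\]
Hence $\E[J\eta_J]\le\sqrt K\sum_j\sqrt{\pi_j}$. Applying Cauchy--Schwarz with the
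weights $1+(j-\kappa)^2/K$ gives
\[
\Bigl(\sum_j\sqrt{\pi_j}\Bigr)^2\le
\Bigl(1+\frac{\Var J}{K}\Bigr)\sum_{j\in\mathbb{Z}}\frac1{1+(j-\kappa)^2/K}
\le9\sqrt K .\qedhere
\]
\end{proof}

We also need one scale $\lambda$ to be correct for all typical sizes. The
calculation is in Appendix~\ref{sec:deferred}.

\begin{lemma}
\label{lem:scale}
In the setting of Theorem~\ref{thm:varying}, the numbers $c_j=\lambda^j(s)_j$
satisfy $\E|c_J-1|\le CK^{3/2}/s$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:varying}]
For $j\le s$ with $\pi_j>0$, let $L_j=g^{(j)}(x)/(c_j\,g^{(j)}(\one))$. For all
other $j$, let $L_j=1$. Since $c_j=0$ and $g^{(j)}(x)=0$ when $j>s$, we have
\[
\frac{g(x)}{g(\one)}=\sum_j\pi_jc_jL_j .
\]
By homogeneity, $L_j$ is exactly the ratio that Theorem~\ref{thm:main} bounds for
the polynomial $g^{(j)}$. So $\E L_j=1$ and
$\E|L_j-1|\le C(j^{3/2}/s+j\eta_j/\sqrt s)$. From
$|c_jL_j-1|\le|c_j-1|L_j+|L_j-1|$ we get
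\[
\E\abs{\frac{g(x)}{g(\one)}-1}\le\E|c_J-1|
+C\left(\frac{\E J^{3/2}}{s}+\frac{\E[J\eta_J]}{\sqrt s}\right)
\le C\left(\frac{K^{3/2}}{s}+\frac{K^{3/4}}{\sqrt s}\right),
\]
by Lemmas~\ref{lem:slices} and~\ref{lem:scale} and $\E J^2\le2K^2$. As
$s\ge K^{3/2}$, the second term dominates. Lemmas~\ref{lem:tv}
and~\ref{lem:scale} then bound the total variation distance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Apply Theorem~\ref{thm:varying} to the weighted forest polynomial of $G$, for
which $K\le n$. Let $H$ be $G$ with the weight of each edge $e$ multiplied by
$x_e$. Take $s=\lceil Cn^{3/2}\epsilon^{-2}\rceil$ and use Markov's inequality.
\end{proof}

\section{Lower Bound for Independent Sampling}
\label{sec:lower}

For a real random variable $\xi$, let $Q(\xi,\ell)$ be the largest probability
that $\xi$ lies in a closed interval of length $\ell$. We use the
Kolmogorov--Rogozin inequality~\cite{Rog61}: for independent $\xi_i$ and
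$\ell'\ge\ell>0$,
\begin{equation}
\label{eq:kr}
Q\Bigl(\sum_i\xi_i,\ \ell'\Bigr)\le\frac{C\ell'}{\ell}
\Bigl(\sum_i\bigl(1-Q(\xi_i,\ell)\bigr)\Bigr)^{-1/2}.
\end{equation}
We apply it to pairs of elements, by way of the following lemma from
Appendix~\ref{sec:deferred}.

\begin{lemma}
\label{lem:binomial}
There is a constant $c_1>0$ such that, for every binomial variable $N$ with
$n\ge1$ trials and every real interval $I$ of length at most $c_1/n$,
\[
\Pr\bigl[\,0<N<n\text{ and }\log(N(n-N))\in I\,\bigr]\le1-c_1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The value $g(x)$ is a fixed multiple of $\prod_eN_e$. So success requires
$\sum_e\log N_e$ to lie in a fixed interval of length $3\epsilon$.

Group the elements into $\lfloor k/2\rfloor\ge k/3$ pairs. Condition on the total
count $n_i$ of each pair, and on the count of the leftover element if there is
one. We may assume that all of these counts are positive, as otherwise $g(x)=0$.
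The pairs now split their totals independently and binomially. At least $k/6$ of
them have $n_i\le6s/k$.

Let $\xi_i$ be the logarithm of the product of the two counts in pair $i$. When
this product is zero, replace $\xi_i$ by an independent uniform variable on a very
long interval. This can only increase the probability that the sum lies in the
target interval. Put $\ell=c_1k/(6s)$. By Lemma~\ref{lem:binomial}, at least $k/6$
pairs have $Q(\xi_i,\ell)\le1-c_1/2$. Applying~\eqref{eq:kr} with
$\ell'=\ell+3\epsilon$ bounds the success probability by
\[
\frac{C}{\sqrt k}\left(1+\frac{\epsilon s}{k}\right).
\]
For large $k$, this is at least $1/2$ only if $s\ge ck^{3/2}/\epsilon$.
\end{proof}

\appendix

\section{Deferred Proofs}
\label{sec:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Call a value of $R$ \emph{light} if $R\le b$, and \emph{heavy} otherwise. Since
$b\ge2$,
\begin{align*}
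\text{light:}&\quad R^2\le2\omega(R),&(R-1)^2&\le2\varphi(R);\\
\text{heavy:}&\quad R\le2\omega(R)/b,&R-1&\le4\varphi(R)/b .
\end{align*}

For~\eqref{eq:avgY}, write $Y-1=U+U'$, where $U$ and $U'$ are the centered
averages of $(R-1)1_{\mathrm{light}}$ and $(R-1)1_{\mathrm{heavy}}$. Then
$\E U^2\le2\Phi/b$ and $\E|U'|\le8\Phi/b$. Considering which of $|U|$ and $|U'|$
is larger gives $\min\{(Y-1)^2,|Y-1|\}\le4U^2+2|U'|$. This proves~\eqref{eq:avgY}.

For~\eqref{eq:avgD}, let $A=\E[\omega(R)\xi^2]$, so that
$\E[R\xi^2;\,\mathrm{heavy}]\le2A/b$. Write $D=D_l+D_h$ for the light and heavy
parts of the average. By Cauchy--Schwarz, $D_h^2/Y$ is at most the average of
$R\xi^21_{\mathrm{heavy}}$. So $\E[D_h^2/Y]\le2A/b$. Next, $\Var D_l\le2A/b$.
Since $\E[R\xi]=0$ and $\E R=1$, we also have
\[
(\E D_l)^2=\E[R\xi;\,\mathrm{heavy}]^2\le\E[R\xi^2;\,\mathrm{heavy}]\le2A/b .
\]
Therefore
\[
\E\bigl[D^2/Y;\,Y>\tfrac12\bigr]\le2\,\E[D_h^2/Y]+4\,\E D_l^2\le20A/b .
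\]

On the event $Y\le\frac12$ we use $D^2/Y\le Y\le\frac12$, so it remains to bound
its probability. Let $B=\Phi+2$, which is at least $\E\omega(R)$
by~\eqref{eq:omega}. For $u\ge0$ we have $e^{-u}\le1-u+\min\{u^2/2,u\}$. Using the
first option for light values and the second for heavy ones, we get for $\theta>0$
that
\[
\E e^{-\theta R}\le1-\theta+\theta^2B+2\theta B/b .
\]
With $\theta=1/(4B)$, Markov's inequality gives
\[
\Pr\bigl[Y\le\tfrac12\bigr]\le\bigl(e^{\theta/2}\,\E e^{-\theta R}\bigr)^b
\le\exp\Bigl(-\frac{b}{16B}+\frac12\Bigr)\le2\exp\Bigl(-\frac b{16B}\Bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
For $j\le s$ we have $\log c_j=j\kappa/(2s)+\sum_{i<j}\log(1-i/s)$, and for $j>s$
we have $c_j=0$.

We first bound $(c_J-1)_+$. From $\log(1-u)\le-u$ we get
$\log c_j\le j(\kappa+1-j)/(2s)$. Hence $c_J\le e^{aT}$, where $a=K/s$ and
$T=(\kappa+1-J)_+$. We have $\E T^2\le\kappa+1\le2K$. Also $a\le1$ and
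$a^2\kappa\le1$, so~\eqref{eq:cov} gives
\[
\E e^{2aT}\le1+e^{2a}\,\E e^{-2a(J-\kappa)}\le1+e^{2a+2a^2\kappa}\le1+e^4 .
\]
By Cauchy--Schwarz, $\E(c_J-1)_+\le\E[aTe^{aT}]\le CK^{3/2}/s$.

Now consider $(1-c_J)_+$. For $j\le s/2$, the bound $\log(1-u)\ge-u-u^2$ on
$[0,\frac12]$ gives $-\log c_j\le j|j-\kappa-1|/(2s)+j^3/s^2$. Using
$\min\{1,u^2\}\le u$ with $u=j^{3/2}/s$, we obtain
\[
(1-c_j)_+\le\frac{j|j-\kappa-1|}{2s}+\frac{2j^{3/2}}{s}.
\]
This also holds for $j>s/2$, where the right side is at least $1$. Its expectation
is at most $CK^{3/2}/s$, because $\E J^2\le2K^2$ and $\E(J-\kappa-1)^2\le2K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binomial}]
By symmetry we may assume that $u=\E N\le n/2$. Let $u_0$ be a large constant. If
$u\le u_0$, then $\Pr[N=0]\ge4^{-u_0}$, which suffices when $c_1\le4^{-u_0}$.

If $u>u_0$, then $\Var N\ge u/2$, so each value of $N$ has probability at most
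$C/\sqrt u$. By Markov's inequality, $\Pr[N>4u]\le1/4$. Consider the values
$N\le4u$ with $\log(N(n-N))\in I$. For these, $N(n-N)\le4un$, so the products
differ from each other by at most $4un\cdot c_1/n=4c_1u$. Since
$N(n-N)=n^2/4-(N-n/2)^2$, the numbers $|N-n/2|$ lie in an interval of length
$2\sqrt{c_1u}$. There are thus at most $4\sqrt{c_1u}+2$ such values. The
probability in question is at most
\[
\frac14+C\Bigl(4\sqrt{c_1}+\frac2{\sqrt{u_0}}\Bigr),
\]
which is at most $1/2$ once $u_0$ is large and $c_1$ is small.
\end{proof}

\end{document}
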